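\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\HS}{\mathfrak{S}_2}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]

\title[Absolute continuity for partially periodic Maxwell operators]
{A short proof of absolute continuity for the isotropic Maxwell operator
with partially periodic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

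\begin{abstract}
We give a short, self-contained proof of a theorem of Filonov and Klopp: the
isotropic Maxwell operator has purely absolutely continuous spectrum if its
coefficients are periodic in some directions and converge rapidly to constants
in the others. The proof estimates the spectral projection of a fibre operator
on an interval of length $2\eta$ by giving the quasi-momentum, rather than the
energy, the imaginary part $\eta$. Thomas's estimate is then needed only in its
elementary $L^2$ form. As a by-product, exponential convergence at any one rate
replaces super-exponential convergence.
\end{abstract}

\setcounter{section}{-1}
\maketitle

\section{The main result}

Let $\eps$ and $\mu$ be positive functions on $\R^3$, and set
\[
 \mathcal H(\eps)=\{u\in L^2(\R^3,\eps;\C^3):\ \dv(\eps u)=0\}.
\]
The Maxwell operator is
\[
 M=i\begin{pmatrix}0&\eps^{-1}\nabla\times\\-\mu^{-1}\nabla\times&0\end{pmatrix}.
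\]
It acts in $\mathcal H(\eps)\oplus\mathcal H(\mu)$, on the pairs of fields whose
curls are square integrable. Fix $d\in\{1,2\}$, put $m=3-d$, and write points of
$\R^3$ as $(x,y)\in\R^m\times\R^d$. The hypotheses are as follows.
\begin{description}
\item[(H1)] $\eps$ and $\mu$ are $2\pi\Z^d$-periodic in $y$.
\item[(H2)] These periodic functions are of class $C^2$.
\item[(H3)] For some $\eps_0,\mu_0>0$, some $a>0$ and all $|\alpha|\le2$,
\[
 |\partial^\alpha(\eps-\eps_0)(x,y)|+|\partial^\alpha(\mu-\mu_0)(x,y)|
 \le Ce^{-2a|x|}.
\]
\item[(H4)] $\inf\eps>0$ and $\inf\mu>0$.
\end{description}

\begin{Th}\label{main}
If (H1)--(H4) hold, then $M$ has purely absolutely continuous spectrum.
\end{Th}

Filonov and Klopp \cite{FK2} proved this when (H3) holds for \emph{every}
$a>0$. (They state (H2) on a period cell. As their computations require, it is
understood to hold across the faces of the cell.) Earlier, Morame \cite{Mo} had
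treated fully periodic media and Suslina \cite{Su} a periodic layer. Like the
present paper, these works go back to the method of complex quasi-momenta of
Thomas \cite{Th}. Later, Filonov \cite{Fi} excluded eigenvalues under
short-range decay. For Schr\"odinger operators with potentials compactly
supported in $x$, Black, Damanik, Kuchment, Malinovitch and Young \cite{BDKMY}
obtained another proof of absolute continuity, through Dirichlet-to-Neumann maps
and an analytic Floquet theory of surface states.

The proof in \cite{FK2} extends $M$ to an elliptic $8\times8$ system and
constructs an analytic continuation of the resolvents of its fibres. Its main
input, taken from \cite{FK1}, is a continuation of the free outgoing resolvent
to quasi-momenta with arbitrarily large imaginary part, together with a decay
estimate there. This leads far into the non-physical sheet and requires
exponential weights whose rate grows with the energy.

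We avoid these steps by working with spectral projections. A vector with
spectral support in $[\la-\eta,\la+\eta]$ solves a Helmholtz system up to an
error $O(\eta)$. It still does so after $i\eta$ is added to the quasi-momentum.
The shifted free operator is invertible in plain $L^2$, and inverting it bounds
the spectral measure directly (Lemma~\ref{key}). Neither the resolvent of the
Maxwell operator nor a radiation condition is used. Analytic continuation is
needed only locally, and with no estimate.

We first remove the weights and the divergence constraint. On
$L^2(\R^3;\C^6)$, let
\[
 J=\diag(\eps^{1/2},\mu^{1/2}),\qquad
 R=i\begin{pmatrix}0&\nabla\times\\-\nabla\times&0\end{pmatrix},\qquad
 A=J^{-1}RJ^{-1}.
\]
The symbol of $R$ is Hermitian, so $R$ is self-adjoint on its maximal domain,
and $A$ is self-adjoint on $J\Dom R$. By Fourier transformation,
$\overline{\Ran R}$ consists of all pairs of divergence-free fields. Hence
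\[
 (\ker A)^\perp=J^{-1}\overline{\Ran R}
 =J\bigl(\mathcal H(\eps)\oplus\mathcal H(\mu)\bigr),
\]
and $J$ is a unitary equivalence between $M$ and the part of $A$ in
$(\ker A)^\perp$. If $P$ denotes the spectral measure of $A$, we must therefore
show that $P(N)=0$ for every Borel set $N\subset\R\setminus\{0\}$ of Lebesgue
measure zero.

Let $\Omega=\R^m\times(\R/2\pi\Z)^d$, $\nabla_k=\nabla+i(0,k)$ and
$\Delta_k=\nabla_k\cdot\nabla_k$. For real $k$, replacing $\nabla$ by $\nabla_k$
in $A$ gives a self-adjoint operator $A(k)$ in $L^2(\Omega;\C^6)$. Denote its
spectral measure by $P_k$. The difference $A(k)-A(0)$ is bounded and linear in
$k$. The Floquet transform
$u\mapsto\sum_{l\in\Z^d}e^{-ik\cdot(y+2\pi l)}u(x,y+2\pi l)$ turns $A$ into the
direct integral of the $A(k)$. Consequently \cite[Theorem XIII.85]{RS},
$k\mapsto P_k(N)$ is measurable and
\[
 P(N)\simeq\int_{(0,1)^d}^\oplus P_k(N)\,dk .
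\]
Write $k=(k_1,k')$, with $k'$ absent if $d=1$. By Fubini's theorem,
Theorem~\ref{main} follows from the next statement.

\begin{Th}\label{fibre}
Assume (H1)--(H4). Let $k'\in\R^{d-1}$, and let $N\subset\R\setminus\{0\}$ be a
Borel set of measure zero. Then $P_{(t,k')}(N)=0$ for almost every $t\in(0,1)$.
\end{Th}

The Maxwell equations enter its proof through one identity. Put
$\nu=(\eps\mu)^{1/2}$, and define the $6\times6$ matrix functions
\[
 V_1=2i\begin{pmatrix}0&\nabla\nu\times\\-\nabla\nu\times&0\end{pmatrix},\qquad
 V_0=\begin{pmatrix}q(\eps)&0\\0&q(\mu)\end{pmatrix},
\]
where $q(f)=\Hess(\log f)-f^{-1/2}(\Delta f^{1/2})\,\mathrm{Id}$.

\begin{Th}\label{identity}
Let $k\in\R^d$, let $I\subset\R\setminus\{0\}$ be a compact interval, and let
$U\in\Ran P_k(I)$. Then $U\in H^2(\Omega;\C^6)$ and
\begin{equation}\label{id}
 -\Delta_kU=\nu^2A(k)^2U+V_1A(k)U+V_0U .
\end{equation}
\end{Th}

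\begin{Rem}
For exact solutions of the Maxwell equations, \eqref{id} is the reduction to a
Helmholtz system of Colton and P\"aiv\"arinta \cite{CP}. Related identities
appear in \cite{Mo,Su,FK2}.
\end{Rem}

\begin{Rem}
Three further ingredients are borrowed. Confining the singular spectrum to the
zeros of an analytic function and then applying Lemma~\ref{null} is the scheme
of \cite{FK1}. That paper also treats the open channels by a contour
deformation, of which Lemma~\ref{cont} is a local variant. The bound
\eqref{smooth} is a local form of Kato's smoothness condition \cite{Ka}. All
three are proved below. For exact eigenfunctions, Thomas's argument is run
without an outgoing condition in \cite{BDKMY}. I know \cite{Fi} only from the
account in \cite{BDKMY}, and claim no priority over it for the use of the $L^2$
inverse at complex quasi-momenta. I have not found Lemma~\ref{key}, or
Theorem~\ref{main} with a single rate $a$, in the literature.
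\end{Rem}

\section{A Helmholtz identity: the proof of Theorem~\ref{identity}}

On $\Ran P_k(I)$, the operator $A(k)$ is bounded and has a bounded inverse. So
for every $j\in\Z$ we may write $A(k)^jU=(\eps^{1/2}E_j,\mu^{1/2}H_j)$. These
square integrable fields satisfy
\begin{equation}\label{curl}
 \nabla_k\times E_j=i\mu H_{j+1},\qquad \nabla_k\times H_j=-i\eps E_{j+1}.
\end{equation}
In particular, $\eps E_j$ and $\mu H_j$ are curls, whence
\begin{equation}\label{div}
 \nabla_k\cdot E_j=-(\nabla\log\eps)\cdot E_j,\qquad
 \nabla_k\cdot H_j=-(\nabla\log\mu)\cdot H_j .
\end{equation}
By Plancherel's theorem, a field that lies in $H^\sigma(\Omega)$ together with
its curl and divergence lies in $H^{\sigma+1}(\Omega)$. Applying this with
$\sigma=0$ and then with $\sigma=1$ shows that all $E_j$ and $H_j$ belong to
$H^2(\Omega)$. Hence so does $U$.

Put $E=E_0$ and $b=\nabla\log\eps$. The Leibniz rule and \eqref{div} give
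\begin{align*}
 \eps^{-1/2}\Delta_k(\eps^{1/2}E)
   &=\Delta_kE+(b\cdot\nabla_k)E+\eps^{-1/2}(\Delta\eps^{1/2})E,\\
 -\Delta_kE&=\nabla_k\times(\nabla_k\times E)+\nabla_k(b\cdot E),\\
 \nabla_k(b\cdot E)&=(b\cdot\nabla_k)E+b\times(\nabla_k\times E)
   +\Hess(\log\eps)E .
\end{align*}
When these are combined, the terms $(b\cdot\nabla_k)E$ cancel. Using
\eqref{curl} twice, we obtain
\begin{align*}
 -\eps^{-1/2}\Delta_k(\eps^{1/2}E)
 &=\eps^{-1}\nabla_k\times(\eps\nabla_k\times E)+q(\eps)E\\
 &=i\eps^{-1}\nabla_k\times(\nu^2H_1)+q(\eps)E\\
 &=\nu^2E_2+2i\eps^{-1}\nu\,\nabla\nu\times H_1+q(\eps)E .
\end{align*}
Multiplied by $\eps^{1/2}$, this is the first row of \eqref{id}. The same
computation for $H_0$ gives the second row. There the middle term has the
opposite sign, because of the signs in \eqref{curl}. \qed

\section{Proof of Theorem~\ref{fibre}}

Fix $k'$. Put $k(s)=(s,k')$ for $s\in\C$, and set
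\[
 \nu_0=(\eps_0\mu_0)^{1/2},\qquad w(x)=e^{-a|x|},\qquad
 Q(\la)=w^{-2}\bigl(\la^2(\nu^2-\nu_0^2)+\la V_1+V_0\bigr).
\]
By (H3) and (H4), $Q$ is a polynomial in $\la$ whose coefficients are bounded
matrix functions. Unmarked norms are $L^2(\Omega)$ norms or the corresponding
operator norms. Scalar operators act on vector functions componentwise.

Let $\HS$ be the Hilbert--Schmidt class, and let $\Op(g)$ be the Fourier
multiplier on $\Omega$ with symbol $g(\xi,n)$, $(\xi,n)\in\R^m\times\Z^d$. Since
$w\in L^2(\Omega)$, Plancherel's theorem gives
\begin{equation}\label{hs}
 \|w\Op(g)w\|_{\HS}\le C\|g\|_{L^2(\R^m\times\Z^d)} .
\end{equation}
Since $m+d=3$, the function $\rho=(1+|\xi|^2+|n|^2)^{-1}$ belongs to
$L^2(\R^m\times\Z^d)$.

The operator $-\Delta_{k(s)}-\nu_0^2\la^2$ has symbol
\[
 p=|\xi|^2-\zeta_n(s,\la),\qquad
 \zeta_n(s,\la)=\nu_0^2\la^2-(s+n_1)^2-|k'+n'|^2 .
\]
Let $S=\{t+i\tau:\ 0<t<1,\ \tau>0\}$ and $\delta(t)=\min(t,1-t)$. For
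$s=t+i\tau\in S$ and real $\la$, we have Thomas's inequality
\begin{equation}\label{thomas}
 \im\zeta_n=-2\tau(t+n_1),\qquad |p|\ge|\im\zeta_n|\ge2\tau\delta(t).
\end{equation}
For such $s$ and $\la$ we may therefore define the bounded operators
\[
 G(s,\la)=(-\Delta_{k(s)}-\nu_0^2\la^2)^{-1}=\Op(1/p),\qquad
 T(s,\la)=wG(s,\la)w .
\]

\begin{Le}\label{free}
For real $\la$, the map $T(\cdot,\la):S\to\HS$ is holomorphic, and for
$s=t+i\tau\in S$,
\begin{equation}\label{bounds}
 \|T(s,\la)\|\le\frac1{2\tau\delta(t)},\qquad
 \|wG(s,\la)\|^2\le\frac{\|T(s,\la)\|}{2\tau\delta(t)} .
\end{equation}
\end{Le}

\begin{proof}
By \eqref{thomas} and the growth of $\re p$, we have $|1/p|\le C\rho$ locally
uniformly in $s\in S$. Holomorphy follows from \eqref{hs}. The first bound is
immediate from \eqref{thomas}.

For the second, expand in Fourier series in $y$. Then $G$ is the orthogonal sum
of the resolvents $G_n=(-\Delta_x-\zeta_n)^{-1}$, and $w$ preserves each summand.
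The identity $G_n-G_n^*=2i(\im\zeta_n)G_nG_n^*$ gives
\[
 \|wG_n\|^2=\|wG_nG_n^*w\|\le\frac{\|wG_nw\|}{|\im\zeta_n|}.
\]
Use \eqref{thomas} and take the supremum over $n$.
\end{proof}

Call a point $(t_0,\la_0)\in(0,1)\times\R$ \emph{regular} if
$\zeta_n(t_0,\la_0)\ne0$ for all $n\in\Z^d$.

\begin{Le}\label{cont}
Let $(t_0,\la_0)$ be regular. There are open discs
$D_1\subset\{0<\re s<1\}$ and $D_2$, centred at $t_0$ and $\la_0$, and a
holomorphic map $\widetilde T:D_1\times D_2\to\HS$, such that $\widetilde T=T$ on
$(D_1\cap S)\times(D_2\cap\R)$.
\end{Le}

\begin{proof}
Let $L=\nu_0|\la_0|+1$. Let $O$ be the finite set of $n$ with
$\zeta_n(t_0,\la_0)>0$, the open channels. Put
$\Sigma=\{(\xi,n):|\xi|\le L,\ n\in O\}$.

At $(t_0,\la_0)$ we have $p\ge c/\rho$ outside $\Sigma$, for some $c>0$. Moving
to a nearby complex point $(s,\la)$ changes $p$ by at most
$C(|s-t_0|+|\la-\la_0|)(1+|n|)$. Thus $|1/p|\le C\rho$ outside $\Sigma$,
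uniformly near $(t_0,\la_0)$. By \eqref{hs}, $w\Op(1_{\Sigma^c}/p)w$ is
holomorphic there with values in $\HS$.

In polar coordinates, the remaining part of $T$ is
\begin{equation}\label{open}
 w\Op(1_\Sigma/p)w=\sum_{n\in O}\int_0^L\frac{\Phi_n(r)\,dr}{r^2-\zeta_n(s,\la)},
\end{equation}
where $\Phi_n(r)$ is the integral operator with kernel
\[
 (2\pi)^{-3}r^{m-1}w(x)w(\tilde x)\,e^{in\cdot(y-\tilde y)}
 \int_{|\omega|=1}e^{ir\omega\cdot(x-\tilde x)}\,d\omega .
\]
For $m=1$ the integral is a sum over $\omega=\pm1$. This kernel is entire in $r$
and bounded by $C|r|^{m-1}e^{-(a-|\im r|)(|x|+|\tilde x|)}$. So $\Phi_n$ is
holomorphic with values in $\HS$ for $|\im r|<a$.

In the $n$th integral in \eqref{open}, go around the point
$r_n=\zeta_n(t_0,\la_0)^{1/2}\in(0,L)$ along a half-circle of radius less than
$\min(a,r_n,L-r_n)$. Take the upper half-circle if $n_1\ge0$ and the lower one
if $n_1<0$. For $s\in S$ and real $\la$, \eqref{thomas} shows that
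$\im\zeta_n<0$ in the first case and $\im\zeta_n>0$ in the second. On the closed
half-disc, $\im r^2\ge0$ in the first case and $\im r^2\le0$ in the second. Hence
no pole is crossed and the integral is unchanged. On the new path,
$r^2\ne\zeta_n(t_0,\la_0)$. The new integral is therefore holomorphic in
$(s,\la)$ near $(t_0,\la_0)$.
\end{proof}

We use the regularized determinant $\det_2(1-K)=\det\bigl((1-K)e^K\bigr)$. It is
a holomorphic function of $K\in\HS$, and it vanishes exactly when $1-K$ is not
invertible \cite[Chapter 9]{Si}. On a bidisc given by Lemma~\ref{cont}, define
the holomorphic function
\[
 h(s,\la)={\det}_2\bigl(1-\widetilde T(s,\la)Q(\la)\bigr).
\]

\begin{Le}\label{nonzero}
For each $\la\in D_2\cap\R$, the function $h(\cdot,\la)$ is not identically zero
on $D_1\cap\R$.
\end{Le}

\begin{proof}
Otherwise it vanishes on $D_1$. Then $\det_2(1-T(s,\la)Q(\la))$, which is
holomorphic in $s\in S$, vanishes on $D_1\cap S$ and hence on all of $S$. But
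\eqref{bounds} gives $\|T(\frac12+i\tau,\la)Q(\la)\|<1$ for large $\tau$, a
contradiction.
\end{proof}

The next lemma is the central step.

\begin{Le}\label{key}
Let $(t,\la_1)$ be a real point of $D_1\times D_2$ with $\la_1\ne0$ and
$h(t,\la_1)\ne0$. Then the spectrum of $A(k(t))$ is purely absolutely continuous
in a neighbourhood of $\la_1$.
\end{Le}

\begin{proof}
Write $k=k(t)$. The operator $1-\widetilde T(t,\la_1)Q(\la_1)$ is invertible. By
continuity there is $\eta_0\in(0,|\la_1|/2)$ such that
\begin{equation}\label{inv}
 \|T(t+i\eta,\la)\|+\bigl\|\bigl(1-T(t+i\eta,\la)Q(\la)\bigr)^{-1}\bigr\|\le C
\end{equation}
for all real $\la$ with $|\la-\la_1|\le\eta_0$ and all $\eta\in(0,\eta_0]$. The
constants below do not depend on these $\la$ and $\eta$.

Let $I=[\la-\eta,\la+\eta]$ and $U\in\Ran P_k(I)$. By the spectral theorem,
\[
 \|(A(k)-\la)U\|+\|(A(k)^2-\la^2)U\|\le C\eta\|U\| .
\]
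Theorem~\ref{identity} now gives $\|U\|_{H^2}\le C\|U\|$ and
\[
 \bigl\|(-\Delta_k-\nu_0^2\la^2)U-wQ(\la)wU\bigr\|\le C\eta\|U\| .
\]
Replace $t$ by $s=t+i\eta$. Since
$\Delta_k-\Delta_{k(s)}=2i\eta(-i\partial_{y_1}+t)-\eta^2$, this adds an error
of the same size:
\[
 (-\Delta_{k(s)}-\nu_0^2\la^2)U=wQ(\la)wU+F,\qquad \|F\|\le C\eta\|U\| .
\]
Applying $wG(s,\la)$ to this equation, we find
\[
 \bigl(1-T(s,\la)Q(\la)\bigr)\,wU=wG(s,\la)F .
\]
By \eqref{bounds} and \eqref{inv}, $\|wG(s,\la)\|\le C\eta^{-1/2}$. Using
\eqref{inv} again, we get $\|wU\|\le C\eta^{1/2}\|U\|$. Thus
\begin{equation}\label{smooth}
 \|P_k(I)w\|^2=\|wP_k(I)\|^2\le C|I| .
\end{equation}
This applies to every closed subinterval $I$ of
$I_0=(\la_1-\eta_0,\la_1+\eta_0)$. So for each $f\in L^2(\Omega;\C^6)$, the
spectral measure of $wf$ is bounded on $I_0$ by a multiple of Lebesgue measure.
The vectors $wf$ are dense, and the lemma follows.
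\end{proof}

\begin{Rem}
In general $\widetilde T(t,\la)$ is not a boundary value of the weighted free
resolvent in the energy. It is incoming in the open channels with $n_1\ge0$ and
outgoing in those with $n_1<0$. This would be an obstacle to representing the
resolvent of $A(k)$, but it has no effect on the estimate of $P_k(I)$.
\end{Rem}

The last lemma is the one-dimensional case of a result in
\cite[Section 6]{FK1}. We include its proof.

\begin{Le}\label{null}
Let $I_1$ and $I_2$ be open intervals, and let $f:I_1\times I_2\to\C$ be real
analytic, with $f(\cdot,\la)\not\equiv0$ for each $\la\in I_2$. If $N\subset\R$
has measure zero, then so does
\[
 \{t\in I_1:\ f(t,\la)=0\ \text{for some }\la\in N\cap I_2\}.
\]
\end{Le}

\begin{proof}
Replacing $f$ by $|f|^2$, we may assume that $f$ is real. Each zero of $f$ has
finite order in $t$, so it lies in one of the sets
\[
 \{\partial_t^jf=0,\ \partial_t^{j+1}f\ne0\},\qquad j\ge0 .
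\]
By the implicit function theorem, each of these is covered by countably many
graphs $t=\gamma(\la)$ of $C^1$ functions on intervals. Such functions map null
sets to null sets.
\end{proof}

We can now prove Theorem~\ref{fibre}. Cover the set of regular points by
countably many bidiscs $B_j$ from Lemma~\ref{cont}, with determinants $h_j$.
Lemma~\ref{null} applies to each polynomial $\zeta_n$ on $(0,1)\times\R$. By
Lemma~\ref{nonzero}, it also applies to each $h_j$ on $B_j\cap\R^2$. Take
$t\in(0,1)$ outside the union of the resulting countably many null sets.

For every $\la\in N$, the point $(t,\la)$ is then regular. It therefore lies in
some $B_j$, and $h_j(t,\la)\ne0$. Since $0\notin N$, Lemma~\ref{key} shows that
each point of $N$ has a neighbourhood in which $A(k(t))$ has purely absolutely
continuous spectrum. Countably many of these neighbourhoods cover $N$, so
$P_{k(t)}(N)=0$. This proves Theorem~\ref{fibre}, and with it
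Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BDKMY} A.~Black, D.~Damanik, P.~Kuchment, T.~Malinovitch, G.~Young,
\emph{Directional ballistic transport in quantum waveguides},
arXiv:2601.13471 (2026).

\bibitem{CP} D.~Colton, L.~P\"aiv\"arinta, \emph{The uniqueness of a solution to
an inverse scattering problem for electromagnetic waves}, Arch. Rational Mech.
Anal. 119 (1992), 59--70.

\bibitem{Fi} N.~Filonov, \emph{Absence of the eigenvalues in the spectra of
operators with partially periodic coefficients}, Algebra i Analiz 33 (2021),
no.~5, 176--192; St. Petersburg Math. J. 33 (2022), 867--878.

\bibitem{FK1} N.~Filonov, F.~Klopp, \emph{Absolute continuity of the spectrum of
a Schr\"odinger operator with a potential which is periodic in some directions
and decays in others}, Doc. Math. 9 (2004), 107--121, with an erratum in the
same volume.

\bibitem{FK2} N.~Filonov, F.~Klopp, \emph{Absolutely continuous spectrum for the
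isotropic Maxwell operator with coefficients that are periodic in some
directions and decay in others}, Comm. Math. Phys. 258 (2005), 75--85;
arXiv:math-ph/0406045.

\bibitem{Ka} T.~Kato, \emph{Wave operators and similarity for some
non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

\bibitem{Mo} A.~Morame, \emph{The absolute continuity of the spectrum of Maxwell
operator in a periodic media}, J. Math. Phys. 41 (2000), 7099--7108.

\bibitem{RS} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical Physics IV:
Analysis of Operators}, Academic Press, 1978.

\bibitem{Si} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed.,
American Mathematical Society, 2005.

\bibitem{Su} T.~Suslina, \emph{Absolute continuity of the spectrum of the
periodic Maxwell operator in a layer}, Zap. Nauchn. Sem. POMI 288 (2002),
232--255.

\bibitem{Th} L.~E.~Thomas, \emph{Time dependent approach to scattering from
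impurities in a crystal}, Comm. Math. Phys. 33 (1973), 335--343.

\end{thebibliography}

\end{document}
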